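# A short proof that Martin's Axiom does not make products of Fréchet–Urysohn spaces M-separable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bardyla, Maesano and Zdomskyy proved that MA + ¬CH is consistent with the existence of two countable regular Fréchet–Urysohn spaces whose product is not M-separable. We give a short proof that needs no special model of MA. Such spaces exist whenever MA holds and $\mathfrak c>\omega_2$, and they can be taken to be Boolean topological groups. This also answers a question of Dow.

## 1. Introduction

A space is *Fréchet–Urysohn* (FU) if every point in the closure of a set is the limit of a sequence from that set. A space is *M-separable* if for every sequence $(D_n)_{n\in\omega}$ of dense subsets there are finite sets $F_n\subseteq D_n$ whose union is dense.

### Previous results

Barman and Dow proved that separable FU spaces are M-separable, and that under CH the product of two countable FU spaces need not be M-separable [2]. Miller, Tsaban and Zdomskyy obtained such a pair of topological groups under CH [7]. Under PFA, on the other hand, the product of two countable FU spaces is M-separable [3]. The main theorem of [1] shows that MA cannot replace PFA.

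**Theorem A** (Bardyla, Maesano and Zdomskyy). *It is consistent with MA + ¬CH that there are two countable regular FU spaces whose product is not M-separable.*

We know of two earlier proofs.

- The proof in [1] adapts a forcing iteration of Dow and Shelah to obtain MA + $\mathfrak c=\omega_2$ together with a mad family having strong separation properties. It then builds two topologies by a long simultaneous recursion.
- Dow [4, Section 3] gives a shorter recursion, assuming $\mathfrak b=\mathfrak c$ and the existence of a "tight $\omega^\omega$-gap". A separate, technical forcing construction shows that such a gap can coexist with MA, with $\mathfrak c$ arbitrarily large.

Dow asks whether MA + $\mathfrak c>\omega_2$ alone implies that there is such a pair of spaces [4, Question 1].

### What is new

We answer this question affirmatively.

**Theorem B.** *Assume MA and $\mathfrak c>\omega_2$. Then there are two countable Hausdorff zero-dimensional FU Boolean topological groups whose product is not M-separable.*

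Theorem A follows at once, since MA + $\mathfrak c=\omega_3$ is consistent relative to ZFC. Theorem A does not specify the value of $\mathfrak c$, but in Section 4 we also recover the value $\mathfrak c=\omega_2$ of the model in [1].

Our proof removes both laborious parts of the earlier ones. There is no forcing iteration to design, because the mad family or tight gap is replaced by a $\subseteq^*$-chain of length $\omega_2$. There is also no recursive construction of clopen sets, because each topology is given by a single filter and is automatically regular. The first filter is defined by a formula, and the second by a short recursion.

Besides the consistency of MA + $\mathfrak c=\omega_3$, the proof quotes only the following textbook consequence of MA (see [6] for both).

> **(P)** If every finite subfamily of a family of fewer than $\mathfrak c$ subsets of a countable set has infinite intersection, then some infinite set is almost contained in every member of the family.

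### Sources of ideas

The group associated with a filter is a standard tool in the study of FU groups; see Nyikos [8], Reznichenko and Sipacheva [9], and Gruenhage and Szeptycki [5]. The use of gaps to construct FU spaces goes back to Nyikos (see [5]). Parts (a) and (b) of our lemma are a form of Kunen's classical gap-filling argument (see [10]), which we arrange so that it also gives (c). Chains of length $\omega_2$ play a related role in Todorčević's proof that OCA implies $\mathfrak b=\omega_2$ [11]. Preserving chosen convergent sequences along a recursion is the method of [1, 2, 4], and splitting each finite selection between the two factors appears in [4].

### Notation

We write $A\subseteq^*B$, and say that $A$ is *almost contained* in $B$, if $A\setminus B$ is finite. We write $A\perp B$ if $A\cap B$ is finite. The set of finite subsets of $A$ is $[A]^{<\omega}$.

**Throughout Sections 2 and 3 we assume MA and $\mathfrak c>\omega_2$.**

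## 2. A lemma on chains

**Lemma.** *Let $(B_\xi)_{\xi<\omega_2}$ be a $\subseteq^*$-increasing sequence of subsets of a countable set $\Omega$. Let $\mathcal T$ be a family of fewer than $\mathfrak c$ subsets of $\Omega$ such that $T\perp B_\xi$ for all $T\in\mathcal T$ and all $\xi$. Then there is $U\subseteq\Omega$ such that*

- (a) *$B_\xi\subseteq^*U$ for all $\xi$;*
- (b) *$T\perp U$ for all $T\in\mathcal T$;*
- (c) *every finite subset of $U$ is contained in some $B_\xi$.*

*Proof.* A *condition* is a pair $(P,Q)$ of disjoint subsets of $\Omega$ such that
$$P\subseteq B_\xi\ \text{ for $\omega_2$ many }\xi,\qquad\text{and}\qquad Q\perp B_\xi\ \text{ for all }\xi .$$
For example, $(\emptyset,\emptyset)$ is a condition. Conditions are extended by enlarging their coordinates. We first observe:

> $(*)$ For every condition $(P,Q)$ and every $\eta<\omega_2$, there is a finite set $r$ such that $(P\cup(B_\eta\setminus r),\,Q)$ is a condition.

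Indeed, there are $\omega_2$ many $\xi>\eta$ with $P\subseteq B_\xi$, and $\omega_2$ many of them give the same finite set $r_0=B_\eta\setminus B_\xi$. Take $r=r_0\cup(B_\eta\cap Q)$.

The poset of conditions is ccc. Given conditions $(P_i,Q_i)$ for $i<\omega_1$, choose $\eta<\omega_2$ with $P_i\subseteq^*B_\eta$ for all $i$. By $(*)$, each $(P_i,Q_i)$ has an extension $(P_i',Q_i)$ in which $P_i'$ differs from $B_\eta$ by a finite set. There are only countably many such sets, so $P_i'=P_j'$ for some $i\ne j$. Then $(P_i',\,Q_i\cup Q_j)$ is a common extension of $(P_i,Q_i)$ and $(P_j,Q_j)$.

For each $\eta<\omega_2$, the conditions with $B_\eta\subseteq^*P$ are dense by $(*)$. For each $T\in\mathcal T$, the conditions with $T\subseteq^*Q$ are dense, because any $(P,Q)$ extends to $(P,\,Q\cup(T\setminus P))$ and $T\cap P$ is finite.

By MA, some filter of conditions meets all of these fewer than $\mathfrak c$ dense sets. Let $U$ be the union of its first coordinates. Then (a) holds. Since the filter is directed, $U$ is disjoint from each of its second coordinates, which gives (b). For the same reason, each finite subset of $U$ lies in a single first coordinate, which gives (c). ∎

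## 3. Proof of Theorem B

### Step 0. The setting

Let $\Omega=\{(n,k)\in\omega\times\omega:n\le k\}$, with columns $C_n=\{(n,k):k\geq n\}$. Call $K\subseteq\Omega$ *thin* if $K\cap C_n$ is finite for every $n$.

Choose a $\subseteq^*$-decreasing sequence $(b_\xi)_{\xi<\omega_2}$ of infinite subsets of $\omega$ with every $b_\xi\setminus b_{\xi+1}$ infinite. To do so, split the previous set into two infinite halves at successor steps and use (P) at limit steps. Put $A_\xi=\{(n,k)\in\Omega:k\notin b_\xi\}$. The map $(n,k)\mapsto k$ is finite-to-one on $\Omega$, so $(A_\xi)_{\xi<\omega_2}$ is $\subseteq^*$-increasing. Moreover,
$$(A_{\xi+1}\setminus A_\xi)\cap C_n\ \text{ is infinite for all $\xi$ and $n$.}\tag{1}$$

Let $\mathcal F$ be a filter on $\Omega$ containing the cofinite sets. Write $G(\mathcal F)$ for the countable Boolean group $[\Omega]^{<\omega}$ under symmetric difference, with the group topology in which the subgroups $[U]^{<\omega}$, $U\in\mathcal F$, form a neighbourhood base at $\emptyset$. These subgroups are clopen and have trivial intersection. Thus $G(\mathcal F)$ is Hausdorff and zero-dimensional, hence regular.

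By homogeneity, it suffices to check the FU property at the point $\emptyset$, for families $H$ of nonempty finite sets. Two facts are immediate from the definition.

- We have $\emptyset\in\overline H$ if and only if every $U\in\mathcal F$ includes a member of $H$.
- A sequence of pairwise disjoint finite sets converges to $\emptyset$ if its union is almost contained in every $U\in\mathcal F$.

### Step 1. The first group

Define
$$\mathcal U=\{U\subseteq\Omega: A_\xi\subseteq^*U\text{ for all }\xi<\omega_2\},\qquad X=G(\mathcal U).$$

*Claim: $X$ is FU.* Let $H$ be a family of nonempty finite sets with $\emptyset\in\overline H$. Suppose that every $A_\xi$ has a cofinite subset $B_\xi$ that includes no member of $H$. Apply the Lemma to $(B_\xi)_{\xi<\omega_2}$ with $\mathcal T=\emptyset$. The resulting $U$ belongs to $\mathcal U$ by (a) and includes no member of $H$ by (c). This contradicts $\emptyset\in\overline H$.

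So for some $\xi$, every cofinite subset of $A_\xi$ includes a member of $H$. We can therefore choose an infinite sequence of pairwise disjoint members of $H$ inside $A_\xi$. This sequence converges to $\emptyset$.

### Step 2. The second group

List the thin sets as $(K_\alpha)_{\alpha<\mathfrak c}$, and the families of nonempty finite subsets of $\Omega$ as $(H_\alpha)_{\alpha<\mathfrak c}$. We recursively choose sets $T_\alpha\subseteq\Omega$ and $U_\alpha\in\mathcal U$ for $\alpha<\mathfrak c$.

For $\alpha\le\mathfrak c$, let $\mathcal V_\alpha$ be the filter generated by the cofinite sets and the sets
$$\Omega\setminus A_\xi\quad(\xi<\omega_2),\qquad\qquad V_\beta:=\Omega\setminus(K_\beta\cap U_\beta)\quad(\beta<\alpha).$$
Finite sets are thin, and so are finite unions of thin sets. Hence, however the $U_\beta$ are chosen,
$$\text{each member of $\mathcal V_\alpha$ includes $\Omega\setminus(A_\xi\cup K)$ for some $\xi$ and some thin $K$.}\tag{2}$$
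In particular, $\mathcal V_\alpha$ is a proper filter, by (1). For $\alpha<\mathfrak c$ it has a base of size less than $\mathfrak c$.

*Choice of $T_\alpha$.* If $\emptyset$ is not in the closure of $H_\alpha$ in $G(\mathcal V_\alpha)$, put $T_\alpha=\emptyset$.

Otherwise, $H_\alpha\cap[V]^{<\omega}$ is infinite for every $V\in\mathcal V_\alpha$. Applying (P) to these sets, with $V$ ranging over a base of size less than $\mathfrak c$, we get an infinite $S_\alpha\subseteq H_\alpha$ such that every $V\in\mathcal V_\alpha$ includes all but finitely many members of $S_\alpha$. In particular, each finite set meets only finitely many members of $S_\alpha$. Passing to an infinite subfamily, we may assume that the members of $S_\alpha$ are pairwise disjoint. Put $T_\alpha=\bigcup S_\alpha$.

In either case, $T_\alpha\subseteq^*V$ for every $V\in\mathcal V_\alpha$. In particular, $T_\alpha\perp A_\xi$ for all $\xi$.

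*Choice of $U_\alpha$.* By parts (a) and (b) of the Lemma, applied to $(A_\xi)_{\xi<\omega_2}$, choose $U_\alpha\in\mathcal U$ with
$$T_\beta\perp U_\alpha\quad\text{for all }\beta\le\alpha.\tag{3}$$

This completes the recursion. Put $\mathcal V=\mathcal V_{\mathfrak c}$ and $Y=G(\mathcal V)$.

*Claim: $Y$ is FU.* Suppose that $\emptyset\in\overline{H_\alpha}$ in $Y$. The same then holds in the coarser topology of $G(\mathcal V_\alpha)$, so $S_\alpha$ was defined. Its union $T_\alpha$ is almost contained in every member of $\mathcal V_\alpha$. By (3), it is also almost contained in $V_\gamma$ for every $\gamma\ge\alpha$. Hence it is almost contained in every member of $\mathcal V$, and an injective enumeration of $S_\alpha\subseteq H_\alpha$ converges to $\emptyset$ in $Y$.

### Step 3. The product is not M-separable

For $n\in\omega$, let
$$D_n=\{(s,t)\in X\times Y: s\cap t\cap C_n\neq\emptyset\}.$$

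*Each $D_n$ is dense.* Consider the basic neighbourhood of a point $(s,t)$ determined by $U\in\mathcal U$ and $V\in\mathcal V$. Take $\xi$ and $K$ for $V$ as in (2). Since $A_{\xi+1}\subseteq^*U$ and $K\cap C_n$ is finite,
$$(A_{\xi+1}\setminus A_\xi)\cap C_n\subseteq^* U\cap V.$$
By (1), there is $e\in U\cap V\cap C_n$ outside $s\cup t$. Then $(s\cup\{e\},\,t\cup\{e\})$ lies both in $D_n$ and in the given neighbourhood.

*No finite selection is dense.* Let $F_n\subseteq D_n$ be finite for each $n$. The set
$$\bigcup_{n\in\omega}\ \bigcup_{(s,t)\in F_n}(s\cap t\cap C_n)$$
is thin, so it equals $K_\alpha$ for some $\alpha$. For every $(s,t)\in\bigcup_nF_n$, the set $s\cap t$ meets $K_\alpha$. But $U_\alpha\cap V_\alpha\cap K_\alpha=\emptyset$ by the definition of $V_\alpha$. Therefore the nonempty open set
$$[U_\alpha]^{<\omega}\times[V_\alpha]^{<\omega}$$
is disjoint from $\bigcup_nF_n$.

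This proves Theorem B, and with it Theorem A. ∎

## 4. Complements

**Corollary.** *The conclusion of Theorem B is also consistent with MA + $\mathfrak c=\omega_2$.*

*Proof.* Start with a model of MA + $\mathfrak c=\omega_3$, and take $X$ and $Y$ from Theorem B. Force with the partial functions from $\omega_2$ to $\omega_3$ of size at most $\omega_1$. This collapses $\omega_3$ to $\omega_2$. Descending sequences of conditions of length less than $\omega_2$ have lower bounds, so no new $\omega_1$-sequences of ground-model elements are added. Hence $\omega_1$ and $\omega_2$ are preserved, and $\mathfrak c=\omega_2$ in the extension.

The axiom $\mathrm{MA}(\omega_1)$ is equivalent to its restriction to posets of size at most $\omega_1$ [6, Chapter II]. Its truth therefore depends only on $\mathcal P(\omega_1)$, which is unchanged. So MA holds in the extension.

The countable sets $X$, $Y$ and $X\times Y$ acquire no new subsets, sequences of points, or sequences of subsets. Thus $X$ and $Y$ remain FU, and $X\times Y$ remains non-M-separable. ∎

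**Remark.** The hypothesis of Theorem B cannot be weakened to MA + ¬CH, by the PFA theorem of [3]. Nor can MA be replaced by its restriction to $\sigma$-linked posets, by [4, Theorem 4.1]. In our proof, the length $\omega_2$ is needed in the ccc argument, where any $\omega_1$ members of the chain must have an upper bound in the chain. The inequality $\mathfrak c>\omega_2$ then allows MA to handle the whole chain at once.
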